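# Interferometry with Faraday mirrors over multimode fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-aligning interferometer for fibers with $n$ arbitrarily coupled spatial modes is presented. It uses linear optics, an ordinary Faraday mirror and $n$ round trips, and has 100% fringe visibility for ideal components. No smaller number of round trips suffices. The least number of time slots is determined exactly and grows exponentially, but a quasi-polynomial number suffices for any inverse-polynomial error rate. The work is theoretical.

---

Quantum cryptography lets Alice and Bob agree on a key by exchanging faint light pulses, which an eavesdropper cannot measure without causing errors [1]. With phase coding, poor interference causes errors as well. Zbinden et al. [2], following Muller et al. [3], removed this problem by sending the light to Alice and back. A Faraday mirror cancels the birefringence of the line [4], and they measured a visibility of 99.8% over 23 km without alignment.

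However, this cancellation holds for one spatial mode only. In few-mode and coupled multicore fibers the light returns as a speckle pattern. Linear autocompensation is known when the spatial modes acquire phases but do not mix [5]. Arbitrary mixing can be undone by a pumped nonlinear phase conjugator [6], or by measuring and reshaping the wavefront [7]. Multimode analyzers [8] tolerate the speckle, but do not restore a mode that could interfere with a local reference.

The closest ideas come from quantum circuits. An unknown $N\times N$ unitary acts on the antisymmetric state of $N$ particles as its determinant, so it can be neutralized with $N$ uses [9] and conjugated with $N-1$ uses [10]. Transcribed directly to a two-way link with $N=2n$ modes, with one such state for each direction, this takes $2n$ round trips and networks at both ends. Inverting an arbitrary passive link by $O(N^2)$ forward passes is discussed in [11].

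In this letter we show that Alice can keep her Faraday mirror, that $n$ round trips are enough, and how many time slots they require. The proofs describe a scheme by its reduced states, as is customary for query algorithms [12].

The setup is as follows. The fiber has $N=2n$ modes, counting polarization. Its transfer matrix is $U$ towards Alice and, by reciprocity, $U^T$ on the way back. The Faraday mirror is $J=\bigoplus_{l=1}^n\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. One round trip is the antisymmetric matrix $A=U^TJU$, whose Pfaffian is $\det U$.

Bob spreads a single-mode pulse over the fiber modes and $r$ time slots, as a unit vector $\psi\in\mathbb C^N\otimes\mathbb C^r$. Every slot sees the same $A$. After each return he applies a passive network $M_s$, with $\|M_s\|\le1$, and sends the light out again. After $k$ trips he collects one mode $\varphi$, with amplitude

$$f(U)=\langle\varphi|AM_{k-1}A\cdots M_1A|\psi\rangle .\tag{1}$$

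None of his components depends on $U$. As in [2], one overall phase is left to be canceled by the common path of two pulses. We therefore define the optical error rate against a fixed reference by

$$\mathrm{ER}=\max_{U\in SU(N)}\tfrac12\,[1-\operatorname{Re}f(U)].$$

Light that misses $\varphi$ thus counts as a random bit. Below, $C$ and $c$ denote positive absolute constants. We prove four statements.

**(A)** With $k=n$, lossless networks and
$$r_n=\tfrac12\max_{K\ \rm odd}\binom{2n}{K}$$
slots, one can have $f(U)=\det U$ for every complex matrix $U$.

**(B)** If $k<n$, then $f(U)=0$ for some unitary $U$, whatever $r$ is. If $k=n$ and $|f(U)|=1$ for all unitary $U$, then $r\ge r_n$.

**(C)** For $n\ge2$ and $0<\varepsilon<1$, there is a scheme with $k=n$, $\mathrm{ER}\le\varepsilon$ and $r\le\exp[C\log^2n\,\log(n/\varepsilon)]$.

**(D)** If $k=n$ and $\mathrm{ER}\to0$ as $n\to\infty$, then $r$ grows faster than every power of $n$.

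The design of the networks rests on the expansion of a Pfaffian along a row. We write it with fermion operators $a_i,a_i^\dagger$, which serve only as bookkeeping. Let $\Lambda^K$ be the space of $K$ fermions in $N$ modes, with basis $e_S$, $|S|=K$. On $\Lambda^K$ define the isometries

$$Vv=\frac1{\sqrt{N-K}}\sum_ie_i\otimes a_i^\dagger v,\qquad Wv=\frac1{\sqrt K}\sum_ie_i\otimes a_iv .$$

Tracing out their first factor gives the channels that insert and remove a particle,

$$\mathcal I\sigma=\frac1{N-K}\sum_ia_i^\dagger\sigma a_i,\qquad \mathcal R\sigma=\frac1K\sum_ia_i\sigma a_i^\dagger .$$

Both commute with unitary changes of the mode basis. Put $p_s(A)=\frac1{s!}\big(\sum_{i<j}A_{ij}a_i^\dagger a_j^\dagger\big)^s|0\rangle$ and $\pi_s=\binom ns^{-1/2}p_s(A)$. Commuting $a_i$ through the pair operator gives

$$a_ip_{s+1}=\sum_jA_{ij}a_j^\dagger p_s,\qquad\text{hence}\qquad AV\pi_s=W\pi_{s+1}.\tag{2}$$

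Moreover $\pi_0=|0\rangle$ and $\pi_n=\det U\,e_{\{1,\dots,N\}}$. The vector $\pi_s$ is the image of a fixed unit vector under the action of $U^T$ on $\Lambda^{2s}$. By Schur's lemma, the Haar average $\langle\pi_s\pi_s^\dagger\rangle$ over $SU(N)$ is maximally mixed.

Call a *chain* a list of density matrices $\sigma_K$ on $\Lambda^K$, for $K=1,3,\dots,N-1$. Its *defects* are

$$\delta_K=\|\mathcal I\sigma_K-\mathcal R\sigma_{K+2}\|_1 .$$

A chain with ranks at most $r$ yields a scheme with $r$ slots. Choose $B_K:\Lambda^K\to\mathbb C^r$ with $B_K^\dagger B_K=\binom NK\sigma_K$. It acts on the slots and so commutes with $A$. The definitions give

$$(B_KV)^\dagger B_KV=\binom N{K-1}\mathcal R\sigma_K,\qquad (B_KW)^\dagger B_KW=\binom N{K+1}\mathcal I\sigma_K .\tag{3}$$

In particular $\psi=B_1V|0\rangle$ and $\varphi=B_{N-1}We_{\{1,\dots,N\}}$ are unit vectors. By (2), a round trip takes $B_KV\pi_s$ to $B_KW\pi_{s+1}$, where $K=2s+1$. If $\delta_K=0$, then (3) provides a unitary $M_{s+1}$ with $M_{s+1}B_KW=B_{K+2}V$. A chain without defects therefore returns exactly $\det U\,\varphi$.

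For a general chain, Uhlmann's theorem and the Fuchs–van de Graaf inequality [13] give a unitary with
$$\big\langle\|(M_{s+1}B_KW-B_{K+2}V)\pi_{s+1}\|^2\big\rangle\le\delta_K .$$
Adding these errors by the triangle inequality gives

$$\langle1-\operatorname{Re}f\rangle\le\tfrac12\Big(\sum_K\sqrt{\delta_K}\Big)^2.\tag{4}$$

To prove (A), split the modes into two groups of $n$. Let $\sigma_K$ be the uniform mixture of those $e_S$ in which the first group has the majority. Since $K$ is odd, its rank is $\frac12\binom NK$. Both $\mathcal I\sigma_K$ and $\mathcal R\sigma_{K+2}$ are diagonal. Relative to the uniform distribution, both give a set of size $K+1$ the weight 2, 1 or 0, according as the first group wins, ties or loses. At a tie this holds because the set and its complement are both evenly split. All defects vanish, which proves (A).

For $n=1$ this is the usual Faraday mirror. For $n=2$ Bob launches mode 1 in one slot and mode 2 in another. Up to a factor $1/\sqrt2$ he receives the first two columns of $A$. By permuting their six nonzero entries and changing signs, he relaunches

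$$(A_{23},-A_{13},A_{12},0)^T\quad\text{and}\quad(A_{24},-A_{14},0,A_{12})^T .$$

These come back as $-\det U\,e_4$ and $\det U\,e_3$.

The protocol of [2] can now be run over the multimode line. Bob's unbalanced single-mode interferometer feeds its two pulses into the network one after the other. At the last reflection Alice attenuates all modes and slots equally, and shifts the phase of the slots of the second pulse. These operations are scalars on each pulse. Both pulses therefore return in the same mode with the common factor $\det U$, and the visibility is 100%, even with mode-dependent loss. The first $2n-1$ crossings are made with bright light. The faint signal crosses the fiber only once, as in [2].

We turn to (B). The first claim is the topological argument of Gavorová, Seidel and Touati [14]. If $f$ has no zero on $U(N)$, it winds $2k$ times along the loop $e^{i\theta}\mathbb 1$. This loop is homotopic to $N$ turns of $\operatorname{diag}(e^{i\theta},1,\dots,1)$. Hence $N$ divides $2k$, and $k\ge n$. The argument also covers any linear network in place of Alice's mirror.

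For the second claim we show that every scheme with $k=n$ yields a chain with ranks at most $r$ and

$$\delta_K\le2\sqrt{1-|\langle f\rangle|^2}.\tag{5}$$

We may assume $\langle f\rangle\ne0$. The average $\langle A_{i_1j_1}\cdots A_{i_nj_n}\rangle$ is an $SU(N)$-invariant tensor with $N$ indices, so it is a multiple of the Levi-Civita symbol. Since $\operatorname{Pf}A=1$, the multiple is
$$\frac1{(N-1)!!}=\prod_{K\ \rm odd}\frac1{\sqrt{K(N-K)}} .$$
Averaging (1) thus amounts to replacing $A_{ij}$ on trip $(K+1)/2$ by $a_i^\dagger a_j^\dagger/\sqrt{K(N-K)}$. This is the $(i,j)$ entry of $VW^\dagger$, so

$$\langle f\rangle=\langle\varphi\otimes e_{\{1,\dots,N\}}|VW^\dagger M_{n-1}\cdots M_1VW^\dagger|\psi\otimes0\rangle .$$

Put $\xi_1=W^\dagger(\psi\otimes|0\rangle)$ and $\xi_{K+2}=W^\dagger M_{(K+1)/2}V\xi_K$. Then $\xi_K\in\mathbb C^r\otimes\Lambda^K$ and $|\langle f\rangle|\le\|\xi_K\|\le1$. Let $\sigma_K$ be its normalized reduced state on $\Lambda^K$, which has rank at most $r$. After normalization, $V\xi_K$ and $W\xi_{K+2}$ purify $\mathcal I\sigma_K$ and $\mathcal R\sigma_{K+2}$. The contraction $M_{(K+1)/2}$ acts on the purifying system and gives them the overlap $\|\xi_{K+2}\|/\|\xi_K\|\ge|\langle f\rangle|$. This bounds their fidelity from below, and (5) follows [13].

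Now suppose $|f|=1$ on $U(N)$, and let $\bar f$ be $f$ with conjugated coefficients. The identity $f(U)\bar f\big((U^T)^{-1}\big)=1$ extends from unitary to all invertible $U$. So $f$ vanishes only where the irreducible polynomial $\det U$ does. Having degree $N$, it equals $\det U$ up to a constant phase. By (5) there is a chain without defects.

Fix any orthonormal mode basis and put $P_K(S)=\langle e_S|\sigma_K|e_S\rangle$. For $2u$ distinct modes let
$$\chi(S)=\prod_{l=1}^u(x_{i_l}-x_{j_l}),$$
where $x$ is the indicator of $S$. For $K\le n$, these functions with $0\le u\le K$ span all functions on the sets of size $K$ [15]. Those with $u\ge1$ sum to zero. Summing $\chi$ over all removals from $S$ gives $(|S|-u)\chi(S)$, and over all insertions gives $(N-|S|-u)\chi(S)$. The means $\mu_K=\sum_SP_K(S)\chi(S)$ therefore obey

$$\frac{N-K-u}{N-K}\,\mu_K=\frac{K+2-u}{K+2}\,\mu_{K+2}.$$

For even $u\ge2$ we have $\mu_{u-1}=0$, so all $\mu_K$ vanish. For odd $u\le K\le n$, multiply the relations from $K$ to $N-K-2$. The same nonzero factors appear on both sides, so $\mu_K=\mu_{N-K}$. Since $\chi(S^c)=(-1)^u\chi(S)$, the function $P_K(S)+P_{N-K}(S^c)$ is orthogonal to every $\chi$ with $u\ge1$. It is therefore the constant $2/\binom NK$.

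Let $\Theta$ be the antiunitary particle–hole map, which takes the Slater vector of a subspace to that of its orthogonal complement. The basis was arbitrary, and polarization in each factor shows that an operator is determined by its expectations in Slater vectors. Hence

$$\sigma_K+\Theta\sigma_{N-K}\Theta^{-1}=2\binom NK^{-1}\mathbb 1 .$$

No eigenvalue of $\sigma_K$ exceeds $2/\binom NK$, so $r\ge\frac12\binom NK$. This completes (B).

Far fewer slots are needed if a small error is allowed. To prove (C), we keep a block of modes maximally mixed and put the other modes in a pure paired state. The block shrinks as the particle number grows, so that it always holds few particles.

Take $b$ of the mode pairs defined by $J$, and let the first $h\ge1$ of them form the block. For $0\le j<h$, let $D_j$ be $\binom h{j+1/2}$ times the maximally mixed state of $2j+1$ particles in the block. Binomials with a half-integer entry are defined by the Gamma function. On the other $b-h$ pairs let $\Omega_t=p_t(J)p_t(J)^\dagger$. It has trace $\binom{b-h}t$ and is zero unless $0\le t\le b-h$. For $0\le s<b$ define

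$$\tau_s^{h,b}=\binom b{s+\frac12}^{-1}\sum_jD_j\otimes\Omega_{s-j},\qquad Z_s^{h,b}=\operatorname{tr}\tau_s^{h,b}.$$

Log-convexity gives $\sqrt{z-1/2}\le\Gamma(z+\frac12)/\Gamma(z)\le\sqrt z$ for $z\ge1$, and hence
$$1\le\binom h{j+1/2}\Big/\binom{h-1}j\le2\sqrt h .$$
The trace of the $j$th term of $\tau_s^{h,b}$ is thus within a factor $2\sqrt b$ of the hypergeometric probability

$$\binom{h-1}j\binom{b-h}{s-j}\Big/\binom{b-1}s .\tag{6}$$

In particular $1/(2\sqrt b)\le Z_s^{h,b}\le2\sqrt b$.

These operators nearly form a chain. The maps $\mathcal E_+X=\sum_ia_i^\dagger Xa_i$ and $\mathcal E_-X=\sum_ia_iXa_i^\dagger$ obey the product rule on our tensor products, because the fermionic signs occur twice. Equation (2) gives $\mathcal E_+\Omega_t=\mathcal E_-\Omega_{t+1}$ for all integers $t$. Comparing traces gives $\mathcal E_+D_j=\mathcal E_-D_{j+1}$ for $0\le j\le h-2$. With $t=s+1\le b-1$, all terms but two cancel:

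$$\mathcal I\tau_s^{h,b}-\mathcal R\tau_{s+1}^{h,b}=\frac{\Gamma(t+\frac12)\Gamma(b-t+\frac12)}{2\,b!}\Big[\mathcal E_+D_{h-1}\otimes\Omega_{t-h}-\mathcal E_-D_0\otimes\Omega_t\Big].$$

The prefactor is at most $\frac12\binom bt^{-1}$, and both block operators have trace $\binom h{1/2}\le2\sqrt h$. Using $\binom{b-h}t\le\binom bte^{-ht/b}$, and the same bound with $b-t$ in place of $t$, we obtain

$$|Z_s^{h,b}-Z_{s+1}^{h,b}|\le\|\mathcal I\tau_s^{h,b}-\mathcal R\tau_{s+1}^{h,b}\|_1\le\sqrt h\,\big(e^{-ht/b}+e^{-h(b-t)/b}\big).\tag{7}$$

For $h=b$ the defect is zero.

Fix an integer $m\ge1$, and call a quantity *negligible* if it is at most $Cn^Ce^{-cm}$. Put $h_l=\lceil n/2^l\rceil$ and $s^*=\min(s,n-1-s)$. Give $s$ the level $0$ if $s^*<2m$, and the level $l\ge1$ if $2^lm\le s^*<2^{l+1}m$. Let $j^*=j$ if $s=s^*$, and $j^*=h_l-1-j$ otherwise.

For $s^*\le2^{l+1}m$, the mean of $j^*$ under (6), with $h=h_l$ and $b=n$, is at most $4m$. Chernoff bounds hold for the hypergeometric law [16], so the terms with $j^*>8m$ have negligible weight. Delete them from $\tau_s^{h_l,n}$ and normalize. The resulting state $\rho_s^l$ has rank at most $d=N^{16m+2}$. If $l$ is the lower of the levels of $s$ and $s+1$, then (7) shows that $\|\mathcal I\rho_s^l-\mathcal R\rho_{s+1}^l\|_1$ is negligible.

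It remains to join the levels at $s^*=2^{l+1}m$. Write $h=h_l$ and $h'=h_{l+1}\ge h/2$, and average $\tau_s^{h',n}$ over the unitaries $U(2h)$ of the larger block. The paired vector splits as $p_t=\sum_up_u\otimes p_{t-u}$ across the edge of that block. By Schur's lemma, the average is $\tau_s^{h,n}$ with its $j$th term multiplied by $Z_j^{h',h}$.

Under (6), both $j$ and $h-1-j$ have mean at least $m$. Both are therefore at least $m/2$, except with negligible probability. On that range (7) shows that $Z_j^{h',h}$ is constant up to a negligible amount. Since all the $Z$ lie between $1/(2\sqrt n)$ and $2\sqrt n$, the average of $\rho_s^{l+1}$ over $U(2h)$ is negligibly far from $\rho_s^l$.

This average can be replaced by one over $d^2$ independent Haar samples. Project each sample onto the support of $\rho_s^l$. By the gentle measurement lemma [13], the expected change in trace norm is negligible. The mean of the projected samples has expected Hilbert–Schmidt error at most $1/d$, hence expected trace-norm error at most $d^{-1/2}$. So there is one list $G_l$ of $d^2$ unitaries that works for both values of $s$ with $s^*=2^{l+1}m$.

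For $s$ of level $l$, let $\sigma_{2s+1}$ be the average of $g\rho_s^lg^\dagger$ over all products $g=g_0g_1\cdots g_{l-1}$ with $g_i\in G_i$. The last two steps and the covariance of $\mathcal I$ and $\mathcal R$ make all defects negligible. The ranks are at most $d^{\,1+2\log_2n}$. With $m=\lceil C\log(n/\varepsilon)\rceil$, Eq. (4) gives $\langle\frac12(1-\operatorname{Re}f)\rangle\le\varepsilon/2$ with the number of slots claimed in (C).

To obtain the bound for every fiber, Bob divides the pulse equally among $q$ copies of this scheme. In copy $i$ he applies a fixed $v_i\in SU(N)$ before each launch and $v_i^T$ after each return. The recombined amplitude is $q^{-1}\sum_if(Uv_i)$. It is $N$-Lipschitz in operator norm, and $SU(N)$ has an $\varepsilon/(4N)$-net with at most $(CN/\varepsilon)^{2N^2}$ points. For Haar-random $v_i$, Hoeffding's inequality [16] and a union bound over the net show that some choice with $q=O(N^2\varepsilon^{-2}\log(N/\varepsilon))$ has $\mathrm{ER}\le\varepsilon$. The factor $q$ is absorbed in the bound on $r$, and (C) follows.

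We finally prove (D). Particle numbers are now fixed while $N\to\infty$. Since $|\langle f\rangle|\ge1-2\,\mathrm{ER}$, Eq. (5) gives chains with $\delta_K=o(1)$. We view $\Lambda^K$ inside $(\mathbb C^N)^{\otimes K}$, so that $\mathcal R$ is the trace $\operatorname{tr}_x$ over any one particle $x$.

The anticommutation relations give $\mathcal E_-\mathcal E_+-\mathcal E_+\mathcal E_-=N-2K$ on $\Lambda^K$. Hence
$$\mathcal R\mathcal I=\frac{1+K\,\mathcal I\mathcal R}{K+1}+o(1).$$
Iterating, the $j$-particle marginals obey

$$\sigma_{K+2}^{(j)}=\Big(1-\frac j{K+1}\Big)\sigma_K^{(j)}+\frac j{K+1}\,\mathcal I\sigma_K^{(j-1)}+o(1),\qquad1\le j\le K+1,$$

where the first term is absent for $j=K+1$. For odd $L\ge j$ this gives, for some state $\tau$,

$$\sigma_L^{(j)}=w_j\sigma_j+(1-w_j)\,\mathcal I\tau+o(1).\tag{8}$$

For even $j$ the first term is absent and $w_j=0$. For odd $j$, $w_j$ is the product of $1-j/(K'+1)$ over odd $K'$ from $j$ to $L-2$. It is of exact order $L^{-j/2}$ as $L$ grows.

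We first claim that, for odd $K$ and projectors $Y$ on $\Lambda^K$,

$$\|\operatorname{tr}_xY\|=o(N)\quad\Longrightarrow\quad\operatorname{tr}\sigma_KY\to0 .\tag{9}$$

Let $Y_S$ act on the particles in $S$. Suppose that $S\cup S'$ has $j$ elements. Up to a factor tending to one, $\mathcal I\tau$ on these particles is purified by $j^{-1/2}\sum_x\pm v_x$. In $v_x$, particle $x$ is maximally entangled with a reference $e$, and the other particles carry a purification of $\tau$.

If $x\in S$, then $\|Y_Sv_x\|^2\le\|\operatorname{tr}_xY\|/N\to0$, and likewise for $Y_{S'}v_y$ if $y\in S'$. Otherwise $x\ne y$, and $e$ is maximally entangled with $x$ in $Y_Sv_x$ and with $y$ in $Y_{S'}v_y$. The overlap of these two vectors is then at most $1/N$. Hence $\operatorname{tr}(Y_SY_{S'}\,\mathcal I\tau)\to0$, also when $S=S'$.

Let $\bar Y$ be the average of $Y_S$ over the $K$-subsets of $L>2K$ particles. By (8),
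$$\operatorname{tr}\sigma_L\bar Y=w_K\operatorname{tr}\sigma_KY+o(1).$$
Two random $K$-subsets share $i$ elements with probability $O(L^{-i})$. Disjoint subsets contribute $o(1)$, because $w_{2K}=0$. Therefore

$$\operatorname{tr}\sigma_L\bar Y^2\le\sum_{i=1}^KO(L^{-i})\,w_{2K-i}+o(1)=O(L^{-K-1/2})+o(1),$$

with constants depending only on $K$. Since $(\operatorname{tr}\sigma_L\bar Y)^2\le\operatorname{tr}\sigma_L\bar Y^2$, we get $\limsup_N(\operatorname{tr}\sigma_KY)^2=O(L^{-1/2})$. As $L$ is arbitrary, (9) follows.

Call operators $0\le X\le1$ on $\Lambda^K$ *thin* if $\operatorname{tr}X=o(N^K)$. We show by induction on odd $K$ that $\operatorname{tr}\sigma_KX\to0$ for all thin $X$. The corresponding statement holds for $\mathcal R\sigma_K$. For $K=1$ this is trivial. For $K\ge3$ it follows from $\mathcal R\sigma_K=\mathcal I\sigma_{K-2}+o(1)$, because the adjoint of $\mathcal I$ preserves thinness.

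We may replace $X$ by the projector on the $\lceil\operatorname{tr}X\rceil$ leading eigenvectors of $\sigma_K$, so that $X\sigma_KX\le\sigma_K$. The operator $N^{-1}\operatorname{tr}_xX$ is thin. So is its spectral projector $Q$ for eigenvalues above $\eta$, if $\eta\to0$ slowly enough. Let $Q_x$ act on all particles but $x$, and put $H=X\sum_xQ_xX$. Then
$$\operatorname{tr}\sigma_KH\le K\operatorname{tr}(Q\,\mathcal R\sigma_K)\to0 .$$

Let $Y\le X$ project on the eigenvectors of $H$ in the range of $X$ with eigenvalues at most $\kappa$. If $\kappa\to0$ slowly enough, then $\operatorname{tr}\sigma_K(X-Y)\le\operatorname{tr}(\sigma_KH)/\kappa\to0$. For any unit vector $v$ in which particle $x$ is maximally entangled with $e$,

$$\|Yv\|\le\|YQ_xv\|+\|X(1-Q_x)v\|\le\sqrt\kappa+\sqrt\eta .$$

Thus $\|\operatorname{tr}_xY\|=o(N)$, and (9) completes the induction. The support projector of $\sigma_K$ can therefore not be thin along any subsequence. So $\liminf r/N^K>0$ for every odd $K$, which proves (D).

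The exact resources for small fibers are collected in Table 1.

| Spatial modes $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| Least number of round trips | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
| Least number of slots $r_n$ for these round trips | 1 | 2 | 10 | 28 | 126 | 396 | 1716 |

*Table 1. Exact compensation with a Faraday mirror at Alice's end.*

To our knowledge, this is the first exact compensation of arbitrary mode coupling by linear optics with the least possible number of round trips. We also know of no earlier determination of the slots it requires. The scheme has not been built, and its security is not analyzed here. It assumes that the fiber is stationary during the $n$ trips. Bob's network needs clocked switches and phase-stable delay lines, although their settings do not depend on the link. The lower bounds on $r$ concern $n$ round trips with a Faraday mirror at Alice's end. More trips or a more elaborate reflector might save slots. Statement (C) is asymptotic, and the precise growth of $r$ between (C) and (D) remains open.

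In conclusion, the self-alignment obtained with Faraday mirrors extends from single-mode fiber to reciprocal fibers with any number of coupled modes. Unit visibility with lossless refocusing takes $n$ round trips and exactly $r_n\sim4^n/(2\sqrt{\pi n})$ slots. An error rate of $1/n$ takes only $\exp O(\log^3n)$ slots, and no polynomial number achieves it. The first new case, two coupled spatial modes, needs two round trips and two slots.
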